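\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal Hamilton-Jacobi Equations with discontinuities]{Nonlocal Hamilton-Jacobi Equations with discontinuities on junctions of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a strong comparison principle for nonlocal Hamilton-Jacobi Equations of Bellman-Isaacs type in $\R^d$ whose kernels, Hamiltonians and orders may all jump across a closed set $\Sigma$. The only regularity required of $\Sigma$ is the existence of iterated tangent cones. This allows curved interfaces, cusps and junctions of any codimension. The kernels are comparable to stable ones, the orders range over $(0,2)$, and first-order terms are allowed wherever the order is at least $1$. No convexity is assumed, and no junction condition is needed. The restriction on the first-order terms cannot be removed. We deduce the well-posedness of the stationary and Cauchy problems, and an analogue for jump processes of the theorem of Bass and Pardoux.
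\end{abstract}

\keywords{Nonlocal equations, Hamilton-Jacobi Equations, Discontinuous coefficients, Junctions, Kirchhoff conditions, Comparison, Martingale problem}

\subjclass[2020]{35R09, 35R05, 35B51, 35D40, 49L25, 60J76}

\maketitle

\section{Introduction.}

\subsection{General description of the problem.}
Let $\Sigma$ be a closed set which splits $\R^d$ into open cells $\Omega_1,\dots,\Omega_N$. Each cell carries its own nonlocal equation, unrelated to those of its neighbors. A model is
\[
\lambda u+(-\Delta)^{\sigma_i/2}u+H_i(x,Du)=0\quad\text{in }\Omega_i,\qquad 1\le i\le N,
\]
where $\lambda>0$ and $\sigma_i\in(0,2)$. More generally, we study
\begin{equation}\label{eq}
\lambda u=F_i(x,u):=\inf_\alpha\sup_\beta\big\{L_i^{\alpha\beta}(x)u(x)+f_i^{\alpha\beta}(x)\big\}\quad\text{in }\Omega_i,\qquad 1\le i\le N,
\end{equation}
and the evolution equation
\begin{equation}\label{eqt}
\partial_tu=F_i(x,u)\quad\text{in }(0,\infty)\times\Omega_i,\qquad 1\le i\le N.
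\end{equation}
Here $L_i^{\alpha\beta}(x)$ is the sum of a drift and of an integro-differential operator with kernel comparable to $|z|^{-d-\sigma_i}$. The integrals extend over all the cells. These are the equations of control problems and games for jump processes in a composite medium.

The set $\Sigma$ contains the interfaces between two cells, and also the junctions where several interfaces meet. The basic question is what has to be prescribed on $\Sigma$ for the solution to be unique.

\subsection{Previous results.}
For first-order equations, something does have to be prescribed. Viscosity solutions in the sense of Ishii are not unique even when $\Sigma$ is a hyperplane \cite{bbc13}. Uniqueness is restored by a flux limiter \cite{im17}, by a Kirchhoff condition \cite{ls17}, or by equations on the lower-dimensional strata \cite{bh07}. The book \cite{bc24} presents these theories.

Barles, Ley and Topp \cite{blt24} brought nonlocal operators into this subject, and their article is our starting point. They prove well-posedness on one-dimensional networks with Kirchhoff conditions, for coercive Hamiltonians and operators of order less than $1$. Subsolutions are then Lipschitz continuous and the nonlocal term can be evaluated at the vertices. They point out that little is known about nonlocal equations on networks or stratified structures, and that their ideas can hardly be used for higher orders. Their later work \cite{blt25} treats local second-order equations on networks.

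For uniformly elliptic linear equations of second order, Bass and Pardoux \cite{bp87} proved uniqueness in law for diffusions whose coefficients are constant on each of finitely many polyhedra. Other classes of discontinuities are treated in \cite{cef91,krylov04}. Some structure is necessary, by the counterexample of Nadirashvili \cite{nadi97}. For fully nonlinear second-order transmission problems across a single interface, see \cite{ss23,erneta26}.

For nonlocal operators, the standard comparison theorems \cite{bi08,cs09,ms15} require continuity of the coefficients in $x$. So do the uniqueness results for martingale problems in \cite{bt09,cz16} and, for order $1$ with a drift, in \cite{cmp20}. The existence of jump processes with discontinuous coefficients is studied in \cite{iw12,kuhn18}. To our knowledge, no comparison principle was available for \eqref{eq} with general kernels in dimension $d\ge2$, even for two half-spaces.

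\subsection{Main results.}
Our answer is that nothing has to be prescribed on $\Sigma$, provided the order of the nonlocal term is at least that of the Hamiltonian. Theorem~\ref{teo-comp} is a comparison principle between semicontinuous sub and supersolutions of \eqref{eq}. It holds in every dimension and for all orders $\sigma_i\in(0,2)$, with drifts of arbitrary size in the cells where $\sigma_i\ge1$. The set $\Sigma$ can be any locally finite union of $C^1$ hypersurfaces, boundaries of convex sets and nowhere dense subanalytic sets, without any transversality. When the orders differ, we add a density condition on the cells of lower order.

Theorem~\ref{teo-exist} gives existence and uniqueness for \eqref{eq} and \eqref{eqt}. Propositions~\ref{prop-K} and~\ref{prop-ex} relate this to \cite{blt24}. For orders at least $1$, a Kirchhoff condition on a flat interface has no influence on the solution. For orders below $1$ with a drift, comparison fails without a junction condition. Finally, Theorem~\ref{teo-mp} shows that the martingale problem is well posed in the linear case. In particular, uniqueness in law holds for $dX_t=A(X_{t-})\,dZ_t$ when $Z$ is an isotropic stable process and $A$ is nondegenerate and piecewise Lipschitz.

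Our state space is always $\R^d$. We do not treat graphs with three or more edges at a vertex, nor coefficients depending on time.

We now describe the proof. Suppose that a subsolution $u$ touches a supersolution $v$ at $0\in\Sigma$, with $u(0)=v(0)=0$. Let $w=v-u\ge0$, and let $s$ be the smallest order near $0$. If $\int w(z)|z|^{-d-s}dz$ is finite, the contact can be moved into a cell, where variables can be doubled. If it is infinite, $w$ is so large near $0$ that bounded right-hand sides are negligible. The equation then behaves as if it were homogeneous, and we can compare \emph{every} positive multiple of $u$ with every positive multiple of $v$. A boundary Harnack argument shows that $u^+$ and $v^-$ are negligible with respect to $w$, which contradicts the weak Harnack inequality. This argument requires $u$ and $v$ to be flat along the set where comparison might fail. We obtain flatness from Baire's theorem, a Liouville theorem and an induction on the number of directions of invariance.

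Several tools are borrowed. The touching arguments in Lemma~\ref{lem-est} follow Silvestre \cite{silvestre06} and the proof of the boundary Harnack principle by Ros-Oton and Serra \cite{rs19}. The Liouville theorem uses incremental quotients as in \cite{cc95,serra15}. The induction is modeled on Federer's dimension reduction \cite{federer70}, and tangential regularization is a standard device in \cite{bc24}.

\medskip

Sections~\ref{sec-set} and~\ref{sec-def} contain the assumptions and the notion of solution, and Section~\ref{sec-est} the estimates for the extremal operators. Comparison is proved in Section~\ref{sec-uniq}. Sections~\ref{sec-exist}, \ref{sec-K} and~\ref{sec-mp} deal with existence and the Cauchy problem, Kirchhoff conditions, and the martingale problem. The doubling of variables inside a cell is carried out in Appendix~\ref{app}.

\section{Equation on a partition.}\label{sec-set}

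\subsection{Partitions.}
Let $\Sigma\subset\R^d$ be closed and $x\in\Sigma$. A closed set $\Sigma^x$ is the \emph{tangent cone} of $\Sigma$ at $x$ if $\dist(\cdot,(\Sigma-x)/r)\to\dist(\cdot,\Sigma^x)$ locally uniformly as $r\to0$.

\begin{defi}
The set $\Sigma$ is \emph{tame} if $\Sigma^x$ exists and differs from $\R^d$ for every $x\in\Sigma$, if the same is true with $\Sigma$ replaced by any of the sets $\Sigma^x$, and so on indefinitely.
\end{defi}

Tangent cones of tame sets are tame. A tame set has no Lebesgue density point, so it has measure zero. Tameness is a local property, preserved by finite unions and by $C^1$ diffeomorphisms. Closed $C^1$ hypersurfaces and boundaries of convex sets with nonempty interior are tame. So are closed semialgebraic or subanalytic sets with empty interior, since their tangent cones exist and are sets of the same kind (see \cite{dm96}).

A \emph{partition} consists of a tame set $\Sigma$, of disjoint open sets $\Omega_1,\dots,\Omega_N$ with union $\R^d\setminus\Sigma$, and of orders $\sigma_1,\dots,\sigma_N\in(0,2)$. The cells $\Omega_i$ may be empty or disconnected. We set
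\[
S=\{\sigma_1,\dots,\sigma_N\},\qquad \sigma(x)=\min\{\sigma_i:\ x\in\overline\Omega_i\}.
\]
The function $\sigma$ is lower semicontinuous. We require that, for some $\kappa>0$,
\begin{equation}\label{dens}
\big|\{y\in B_r(x):\ \sigma(y)\le\sigma(x)\}\big|\ge\kappa r^d\qquad\text{for }x\in\R^d,\ 0<r\le1.
\end{equation}
This is automatic if all the orders are equal. It also holds if the cells satisfy a uniform interior cone condition.

For $x\in\Sigma$, let $\Omega_i^x$ be the set of $y\notin\Sigma^x$ such that $x+ry\in\Omega_i$ for all small $r>0$. By connectedness, these sets are open cones with union $\R^d\setminus\Sigma^x$. With the orders $\sigma_i$, they form the \emph{tangent partition} at $x$, whose order function we denote by $\sigma^x$. The translations which preserve every $\Omega^x_i$ form a group invariant under dilations, that is, a linear subspace $T_x$. Since $T_x\subset\Sigma^x$, we have $T_x\ne\R^d$.

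\begin{lema}\label{lem-baire}
Every nonempty closed set $Z\subset\Sigma$ contains a point $x_0$ with the following properties. Whenever $x_n\in Z$, $x_n\to x_0$ and $r_n\to0$:
\begin{itemize}
\item[(i)] each compact subset of $\Omega_i^{x_0}$ lies in $(\Omega_i-x_n)/r_n$ for large $n$;
\item[(ii)] if $y_n\in(Z-x_n)/r_n$ and $y_n\to y$, then $y\in T_{x_0}$;
\item[(iii)] if $y_n\to y$ in $\R^d$, then $\sigma(x_n+r_ny_n)\ge\sigma^{x_0}(y)$ for large $n$.
\end{itemize}
Moreover, the tangent partition at $x_0$ satisfies \eqref{dens}, $\sigma^{x_0}(0)=\sigma(x_0)$, and
\begin{itemize}
\item[(iv)] there are a ball $B^*\Subset B_1$ and an index $i$ such that $\sigma(x)=\sigma_i$ and $x+rB^*\subset\Omega_i$ for all $x\in Z$ near $x_0$ and all small $r$.
\end{itemize}
\end{lema}

\begin{proof}
For $x\in\Sigma$, let $D_{x,r}(y)=\big(r^{-1}\dist(x+ry,\R^d\setminus\Omega_i)\big)_{1\le i\le N}$. Let $\varrho$ be a metric for locally uniform convergence. The map $x\mapsto D_{x,r}$ is continuous, and $D_{x,r}\to D_x:=(\dist(\cdot,\R^d\setminus\Omega_i^x))_i$ as $r\to0$. For each $j$, the closed sets
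\[
Z_{j,l}=\{x\in Z:\ \varrho(D_{x,r},D_{x,r'})\le1/j\text{ for all }r,r'\le1/l\},\qquad l\ge1,
\]
therefore cover $Z$. By Baire's theorem there is $x_0$ which, for every $j$, lies in the relative interior of some $Z_{j,l}$. For $x\in Z$ near $x_0$ and $r\le1/l$,
\[
\varrho(D_{x,r},D_{x_0})\le 2/j+\varrho(D_{x,1/l},D_{x_0,1/l}).
\]
Hence $D_{x_n,r_n}\to D_{x_0}$, which gives (i). In (ii), the points $x_n'=x_n+r_ny_n$ belong to $Z$, and $D_{x_n',r_n}=D_{x_n,r_n}(\cdot+y_n)$. Thus $D_{x_0}=D_{x_0}(\cdot+y)$.

By (i), $\sigma(x_n+r_n\cdot)$ is eventually equal to $\sigma^{x_0}$ at almost every point. If $\sigma(x_n+r_ny_n)=\tau$ along a subsequence, \eqref{dens} gives
\[
|\{\sigma^{x_0}\le\tau\}\cap B_\rho(y)|\ge\kappa\rho^d\qquad\text{for all }\rho>0.
\]
This proves (iii). It also proves \eqref{dens} for the tangent partition at the points of its cells. At any other point $y$, we approximate from a cell of order $\sigma^{x_0}(y)$.

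Taking $x_n=x_0$ and $y_n=0$ in (iii) gives $\sigma^{x_0}(0)\le\sigma(x_0)$. The converse holds because $\Omega_i^{x_0}\neq\emptyset$ implies $x_0\in\overline\Omega_i$. Finally, choose $B^*\Subset B_1\cap\Omega_i^{x_0}$ with $\sigma_i=\sigma(x_0)$. Then (iv) follows from (i) and the lower semicontinuity of $\sigma$.
\end{proof}

\subsection{Nonlocal operators.}
Fix $\Lambda\ge1$. For $\tau\in(0,2)$, let $\LL_\tau$ be the class of operators
\[
L\varphi(x)=b\cdot D\varphi(x)+\int_{\R^d}\big[\varphi(x+z)-\varphi(x)-\chi_\tau(z)\,z\cdot D\varphi(x)\big]\frac{k(z)}{|z|^{d+\tau}}\,dz,
\]
where $k$ is measurable, $\Lambda^{-1}\le k\le\Lambda$, $|b|\le\Lambda$, and
\[
\begin{array}{ll}
\chi_\tau=0\ \text{ and }\ b=0&\text{if }\tau<1,\\
\chi_\tau=\mathbf 1_{B_1}\ \text{ and }\ k\text{ is even}&\text{if }\tau=1,\\
\chi_\tau=1&\text{if }\tau>1.
\end{array}
\]
If $\varphi_r(y)=\varphi(x+ry)$, then $r^\tau L\varphi(x+ry)=L^r\varphi_r(y)$, where $L^r$ has coefficients $k(r\cdot)$ and $r^{\tau-1}b$. In particular $L^r\in\LL_\tau$ when $r\le1$. The extremal operators are
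\[
M^+_\tau=\sup_{L\in\LL_\tau}L,\qquad M^-_\tau=\inf_{L\in\LL_\tau}L,\qquad
\MM_s^+=\max_{\tau\in S,\,\tau\ge s}M^+_\tau,\qquad \MM_s^-=\min_{\tau\in S,\,\tau\ge s}M^-_\tau .
\]

\subsection{PDE on the partition.}
We make the following assumptions throughout.
\begin{itemize}
\item[(A1)] The set $\Sigma$ is tame and \eqref{dens} holds.
\item[(A2)] For $x\in\overline\Omega_i$, the operator $L_i^{\alpha\beta}(x)$ belongs to $\LL_{\sigma_i}$. There is $\theta\in(0,1]$ with $\theta>\max S-1$ such that its coefficients satisfy, for all $\alpha,\beta,z$ and $x,y\in\overline\Omega_i$,
\[
|k_i^{\alpha\beta}(x,z)-k_i^{\alpha\beta}(y,z)|+|b_i^{\alpha\beta}(x)-b_i^{\alpha\beta}(y)|\le\Lambda|x-y|^\theta .
\]
\item[(A3)] $\lambda>0$, and the functions $f_i^{\alpha\beta}$ are uniformly bounded and equicontinuous on $\overline\Omega_i$.
\end{itemize}
The sets of controls $\alpha,\beta$ are arbitrary. The homogeneous part of $F_i$ is
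\[
I_i(x,\varphi)=\inf_\alpha\sup_\beta L_i^{\alpha\beta}(x)\varphi(x).
\]
By a \emph{problem} we mean a partition together with operators $I_i$ satisfying (A1) and (A2).

\section{Definition of viscosity solutions on a partition.}\label{sec-def}

A \emph{test function} is a smooth function which is bounded together with all its derivatives. It \emph{touches $u$ from above} (resp.\ \emph{below}) at $x$ if $u-\varphi$ has a global maximum (resp.\ minimum) at $x$. Inequalities for semicontinuous functions are understood by means of such test functions. We write $g^\pm=\max(\pm g,0)$.

\begin{defi}\label{def-sol}
A bounded $u\in USC(\R^d)$ is a \emph{subsolution} of \eqref{eq} in an open set $\OO$ if there is a constant $C$ such that, whenever $\varphi$ touches $u$ from above at $x\in\OO$,
\[
\lambda u(x)\le F_i(x,\varphi)\ \text{ if }x\in\Omega_i,\qquad \MM^+_{\sigma(x)}\varphi(x)\ge-C\ \text{ if }x\in\Sigma.
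\]
A bounded $v\in LSC(\R^d)$ is a \emph{supersolution} if there is $C$ such that, whenever $\varphi$ touches $v$ from below at $x\in\OO$,
\[
\lambda v(x)\ge F_i(x,\varphi)\ \text{ if }x\in\Omega_i,\qquad \MM^-_{\sigma(x)}\varphi(x)\le C\ \text{ if }x\in\Sigma.
\]
A \emph{solution} is both a subsolution and a supersolution.
\end{defi}

\emph{Ishii} sub and supersolutions are defined by requiring on $\Sigma$, respectively,
\[
\lambda u(x)\le\max_{i:\,x\in\overline\Omega_i}F_i(x,\varphi),\qquad \lambda v(x)\ge\min_{i:\,x\in\overline\Omega_i}F_i(x,\varphi).
\]
They satisfy Definition~\ref{def-sol}, so our comparison results apply to them.

For \eqref{eqt}, functions are bounded for bounded times, and extrema are local in $t$ and global in $x$. The conditions on $\Sigma$ become $\partial_t\varphi\le\MM^+_{\sigma(x)}\varphi+C$ and $\partial_t\varphi\ge\MM^-_{\sigma(x)}\varphi-C$.

We use two standard facts; see \cite{bi08} and \cite[Lemma 3.3]{cs09}. First, suppose that $\psi$ is smooth near $x$ and $u-\psi$ has a local maximum at $x$. Then $Lu(x)$ is defined in $[-\infty,\infty)$, with $D\psi(x)$ in place of $Du(x)$, and the subsolution inequality holds with $u$ in place of $\varphi$. The same is true for supersolutions. Second, viscosity inequalities are stable under half-relaxed limits of uniformly bounded sequences, when the operators converge on test functions.

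We say that $(u,v)$ is a \emph{pair with constant $c\ge0$} in $\OO$ if $u\in USC(\R^d)$ and $v\in LSC(\R^d)$ are bounded and
\[
\begin{array}{lll}
I_i(x,u)\ge-c,& I_i(x,v)\le c&\text{in }\Omega_i\cap\OO,\ 1\le i\le N,\\[1mm]
\MM^+_{\sigma(x)}u\ge-c,\quad&\MM^-_{\sigma(x)}v\le c\quad&\text{on }\Sigma\cap\OO.
\end{array}
\]
The second line then holds in all of $\OO$. A subsolution and a supersolution of \eqref{eq} form a pair. Adding test functions to $u$ and $v$ only changes $c$. By homogeneity, $(au,a'v)$ is a pair with constant $c\max(a,a')$ for all $a,a'\ge0$.

The following interior result is proved in Appendix~\ref{app}.

\begin{lema}\label{lem-int}
Let $\OO\subset\Omega_i$ be open and $w=v-u$. If $(u,v)$ is a pair with constant $c$ in $\OO$, then $M^-_{\sigma_i}w\le2c$ in $\OO$. If $u,v$ are a sub and a supersolution of \eqref{eq} there, then $M^-_{\sigma_i}w\le\lambda w$. For \eqref{eqt}, we have $M^-_{\sigma_i}w\le\partial_tw$.
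\end{lema}

Our task is to extend the first of these inequalities across $\Sigma$. If $g$ has a global minimum at $x$, we set
\[
\JJ(g,x)=\int_{\R^d}\frac{g(x+z)-g(x)}{|z|^{d+\sigma(x)}}\,dz\in[0,\infty].
\]
When this integral is finite, the minimum can be moved into a cell.

\begin{lema}\label{lem-push}
Let $g\ge0$ be bounded and lower semicontinuous, with $g(x)=0$ and $\JJ(g,x)<\infty$. There are an index $i$ with $\sigma_i=\sigma(x)$ and functions $\zeta_j\in C_c^\infty(\Omega_i)$, with supports shrinking to $x$, such that
\[
\inf(g-\zeta_j)<0,\qquad \|\zeta_j\|_\infty+\sup_{L\in\LL_{\sigma_i}}\|L\zeta_j\|_\infty\to0.
\]
In particular, $\zeta_j$ touches $g$ from below at some $x_j\in\Omega_i$, with $x_j\to x$ and $g(x_j)\to0$.
\end{lema}

\begin{proof}
Let $s=\sigma(x)$. There are $i$ with $\sigma_i=s$ and a ball $B^*\Subset B_1$ such that $x+rB^*\subset\Omega_i$ for small $r$. This is clear if $x\notin\Sigma$, and is Lemma~\ref{lem-baire}(iv) with $Z=\{x\}$ otherwise. Take $\zeta\in C_c^\infty(B^*)$ equal to $1$ on a smaller ball $B'$. Since $\JJ(g,x)<\infty$, we have $\int_{B_r(x)}g=o(r^{d+s})$. Hence $\e_r:=r^{-s}\inf_{x+rB'}g$ tends to $0$. The functions $(\e_r+r)r^s\zeta((\cdot-x)/r)$, with $r\to0$, have the required properties.
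\end{proof}

\begin{lema}\label{lem-bound}
Let $(u,v)$ be a pair with constant $c$ near $x$, and let $\varphi$ touch $w=v-u$ from below at $x$. If $x\notin\Sigma$, or if $\JJ(w-\varphi,x)<\infty$, then
\[
M^-_{\sigma(x)}\varphi(x)+\Lambda^{-1}\JJ(w-\varphi,x)\le2c.
\]
\end{lema}

\begin{proof}
We may assume $\varphi(x)=w(x)$. Let $\zeta\in C_c^\infty$ satisfy $0\le\zeta\le w-\varphi$. Then $M^-_{\sigma(x)}(\varphi+\zeta)(x)\le2c$. For $x\notin\Sigma$ this is Lemma~\ref{lem-int}. For $x\in\Sigma$, we apply Lemma~\ref{lem-push} to $w-\varphi-\zeta$, use Lemma~\ref{lem-int} at $x_j$, and let $j\to\infty$. Since $D\zeta(x)=0$, we obtain $M^-_{\sigma(x)}\varphi(x)+\Lambda^{-1}\JJ(\zeta,x)\le2c$. It remains to take the supremum over $\zeta$, using that $w-\varphi$ is lower semicontinuous.
\end{proof}

\begin{defi}
A point $x$ is \emph{regular} if $\JJ(v-u,x)<\infty$ for every pair $(u,v)$ in a neighborhood of $x$ such that $v-u$ has a global minimum at $x$.
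\end{defi}

By Lemma~\ref{lem-bound}, points outside $\Sigma$ are regular. Since $(u+\varphi,v)$ is a pair whenever $(u,v)$ is, the same lemma shows that any pair with constant $c$ in $\OO$ satisfies
\begin{equation}\label{lin}
M^-_{\sigma(x)}(v-u)\le2c\quad\text{at every regular point }x\in\OO.
\end{equation}

\section{Estimates for the extremal operators.}\label{sec-est}

In this section $s\in S$ is fixed and $\MM^\pm=\MM_s^\pm$. The letters $g,g_j,v,w$ denote bounded lower semicontinuous functions, and $u$ a bounded upper semicontinuous one.

Suppose that $\MM^-g\le\e$ near $x$, and that $\psi\le g$ in $\R^d$ with equality at $x$. Suppose also that $\psi$ is smooth near $x$ and that $|\psi|$ grows at most like a power smaller than $s$. Evaluating the operators pointwise, we get
\begin{equation}\label{touch}
\int_{\R^d}(g-\psi)(x+z)\min\{|z|^{-d-s},|z|^{-d-2}\}\,dz\le\Lambda\big(\e-\MM^-\psi(x)\big).
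\end{equation}
Given $0<\mu<\min(1,s)$, we set
\[
P(x)=(1+|x|^2)^{\mu/2},\qquad \|g\|=\sup_{\R^d}|g|/P.
\]
The functions $\MM^\pm P$ are bounded.

\begin{lema}\label{lem-est}
Let $\e\ge0$.
\begin{itemize}
\item[(i)] Let $K\ne\emptyset$ be a compact subset of an open set $\OO$, and let $R>0$. There is $C$ such that $\MM^-g\le\e$ in $\OO$ implies
\[
\int_{B_R}|g|\le C\big(\inf_Kg^++\|g^-\|+\e\big).
\]
\item[(ii)] Let $g_j\ge-C(1+|x|)^\gamma$ with $\gamma<\mu$, and $\MM^-g_j\le1$ in $B_{R_j}$ with $R_j\to\infty$. If $g_j^-\to0$ in $L^1_{\rm loc}$, then $\|g_j^-\|\to0$.
\item[(iii)] There is $\delta_0>0$ with the following property. Let $Y\ni0$ be closed and $m>0$. If
\[
\MM^-g\le\delta_0m\ \text{ in }B_2\setminus Y,\qquad\|g^-\|\le\delta_0m,\qquad\int_{B_1}g^+\ge m,
\]
then $\sup_{B_1}g^-\le\sup_{Y\cap B_2}g^-$.
\item[(iv)] There are $\eta,C>0$ such that, if $u\le v$ in $\R^d$, and $\MM^+u\ge-\e$, $\MM^-v\le\e$ in $B_3$, then
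\[
u(x)-v(y)\le C\big(\|u^+\|+\|v^-\|+\e\big)|x-y|^\eta\qquad\text{for }x,y\in B_1.
\]
\end{itemize}
\end{lema}

\begin{proof}
(i) Take $\zeta\in C_c^\infty(\OO)$ with $\zeta\ge0$ and $\zeta=1$ on $K$, and take $\delta>\|g^-\|$. Let $t$ be the largest number such that $\psi=t\zeta-\delta P\le g$. Then $0<t\le\inf_Kg^++C\delta$, and equality holds at a point of the support of $\zeta$. By \eqref{touch}, $\int_{B_R}(g-\psi)\le C(\e+t+\delta)$, which gives the result.

\smallskip
(ii) Suppose $\|g_j^-\|>2\delta>0$ along a subsequence. Then $g_j+\delta P$ has a minimum $-t_j\le-\delta$ at some point $x_j$. These points are bounded because $\gamma<\mu$. With $\psi=-t_j-\delta P$, inequality \eqref{touch} gives, for every $\rho\in(0,1)$,
\[
\int_{\rho<|z|<1}\big(\delta-g_j^-(x_j+z)\big)|z|^{-d-s}dz\le C.
\]
Letting $j\to\infty$ and then $\rho\to0$ yields a contradiction.

\smallskip
(iii) We may take $m=1$. Let $\psi_0\ge0$ be smooth, equal to $0$ on $B_1$ and to $P$ outside $B_{3/2}$. If the conclusion fails, $g+\delta_0\psi_0$ has a minimum $-t<-\sup_{Y\cap B_2}g^-$. It is attained in $B_2\setminus Y$. The function $\psi=-t-\delta_0\psi_0$ satisfies $g-\psi\ge g^+$. Hence \eqref{touch} gives $1\le C\delta_0$, which is false for small $\delta_0$.

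\smallskip
(iv) We may assume $\|u^+\|+\|v^-\|+\e\le1$. Fix $y\in B_1$ and consider the nondecreasing function $\omega(t)=\sup_{B_t(y)}u-\inf_{B_t(y)}v$. We prove that
\begin{equation}\label{osc}
\omega(t)\le A\max(t^\eta,t^\mu)\qquad\text{for all }t>0.
\end{equation}
Let $R\ge2$ and $\eta\le\mu$, to be chosen. With $A\ge1$ depending on $R$, \eqref{osc} holds for $t\ge1/R$. It suffices to show that, if $Rr\le1$ and \eqref{osc} holds for $t\ge Rr$, then it holds for $t=r$. We may assume $\omega(Rr)>0$. The functions
\[
g_1=\sup_{B_{Rr}(y)}u-u(y+r\cdot),\qquad g_2=v(y+r\cdot)-\inf_{B_{Rr}(y)}v
\]
are nonnegative in $B_R$ and satisfy $\MM^-g_l\le r^s$ in $B_2$. For $|x|\ge R$ we have $g_l^-(x)\le\omega(2r|x|)$, so $\|g_l^-\|\le2A(Rr)^\eta R^{-\mu}$. Moreover,
\[
g_1+g_2\ge\omega(Rr),\qquad\inf_{B_1}g_1+\inf_{B_1}g_2=\omega(Rr)-\omega(r).
\]
Since $r^s\le(Rr)^\eta R^{-\mu}$, part (i) gives $c\in(0,1)$ and $C$, independent of $R$ and $\eta$, such that
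\[
\omega(r)\le(1-c)\,\omega(Rr)+CA(Rr)^\eta R^{-\mu}\le Ar^\eta R^\eta(1-c+CR^{-\mu}).
\]
We choose $R$ large and then $\eta$ small.
\end{proof}

The next lemma describes the case where the integral $\JJ$ is infinite.

\begin{lema}\label{lem-growth}
Given a ball $B^*\Subset B_1$, there are $\gamma_0\in(0,\min(1,s))$ and $\e_0,C_0>0$ with the following property. Let $w\ge0$ satisfy $\int w(z)|z|^{-d-s}dz=\infty$. Assume that, for some unit vector $e$, some $\e\in[0,\e_0]$, some $c\geq 0$ and all small $r$,
\[
M_s^-w\le c\ \text{ in }rB^*,\qquad \MM^-w\le c\ \text{ in }B_r\cap\{|x\cdot e|>\e|x|\}.
\]
Let $h(r)$ be the mean of $w$ over $B_r$. Then $h(r)/r^s\to\infty$ as $r\to0$, and
\begin{equation}\label{growth}
h(t)\le C_0(t/r)^{\gamma_0}h(r)\qquad\text{for }0<r\le t,\ t\text{ small enough}.
\end{equation}
If $s\ge1$ and $\e=0$, then $w\ge c'|x\cdot e|^\nu$ near $0$, for some $c'>0$ and $\nu<1$.
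\end{lema}

\begin{proof}
Let $J(r)=\int w(z)(r+|z|)^{-d-s}dz$. This function is nonincreasing and tends to $\infty$ as $r\to0$. Take a nonnegative $\zeta\in C_c^\infty(B^*)$, equal to $1$ on a smaller ball. Let $a\ge0$ be the largest number such that $a\zeta(\cdot/r)\le w$. Then $a\le Ch(r)$, and equality holds at a point of $rB^*$. The inequality $M_s^-w\le c$ at this point gives $J(r)\le C(c+r^{-s}h(r))$. Therefore $h(r)/r^s\to\infty$ and, for small $r$,
\begin{equation}\label{Jh}
C^{-1}r^{-s}h(r)\le J(r)\le Cr^{-s}h(r),
\end{equation}
with $C$ independent of $w$ and $c$.

It is enough to find $\rho\in(0,1)$ and $\gamma_0$, independent of $w$ and $c$, such that
\begin{equation}\label{onestep}
h(\rho r)\ge\rho^{\gamma_0}h(r)\qquad\text{for all small }r.
\end{equation}
Indeed, \eqref{growth} then follows by iteration, because $r^dh(r)$ is nondecreasing.

\smallskip
\noindent{\it Case 1. $s<1$.} By Fubini's theorem and \eqref{Jh},
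\[
J(\rho r)\ge c_1\int_{\rho r}^r\frac{h(t)}{t^{1+s}}\,dt\ge c_2\int_{\rho r}^rJ(t)\frac{dt}t\ge c_2\log(1/\rho)J(r).
\]
For a small fixed $\rho$ this gives $h(\rho r)\ge2\rho^sh(r)$, which is \eqref{onestep} with $\gamma_0\in(0,s)$.

\smallskip
\noindent{\it Case 2. $s\ge1$.} Let $\Theta(x)=|x\cdot e|^\nu$. We claim that, for $\nu<1$ close to $1$,
\begin{equation}\label{theta}
\MM^-\Theta(x)\to+\infty\qquad\text{as }x\cdot e\to0,\ x\cdot e\neq0.
\end{equation}
First take $x\cdot e=1$ and write $t=z\cdot e$. For $\tau>1$, the increment $|1+t|^\nu-1-\nu t$ is bounded in absolute value by $C\min(t^2,|t|)$, and tends to $2(1+t)^-$ as $\nu\to1$. So the integral part of $L\Theta(x)$ is at least some $c_1>0$, for all $L\in\LL_\tau$. For $\tau=1$ we use evenness. The negative part of $|1+t|^\nu+|1-t|^\nu-2$ is bounded by $C\min(t^2,1)$, while the integral of its positive part against $|z|^{-d-1}$ tends to $\infty$ as $\nu\to1$. So $L\Theta(x)\ge1$, drift included. By scaling,
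\[
M^-_\tau\Theta\ge c_1|x\cdot e|^{\nu-\tau}-\Lambda|x\cdot e|^{\nu-1}\quad(\tau>1),\qquad M_1^-\Theta\ge|x\cdot e|^{\nu-1}.
\]
This proves \eqref{theta}.

Let $\Gamma\ge0$ be smooth, equal to $0$ on $B_{1/2}$ and to $|x|^\nu$ outside $B_1$. Set $\psi=\Theta-\Gamma$. Then $\psi\le1$ everywhere, $\psi\le0$ outside $B_1$, and $\MM^-\psi\ge1$ in $B_1\cap\{0<|x\cdot e|<\ell\}$ for some $\ell\in(0,1)$. We require $\e_0\le\ell/4$.

As $r\to0$, the function $W=w(r\cdot)/h(r)$ satisfies $\MM^-W\le o(1)$ in $B_2\cap\{|x\cdot e|>\e|x|\}$. By Lemma~\ref{lem-est}(i), $W\ge c_2>0$ on $\overline B_1\cap\{|x\cdot e|\ge\ell\}$ for small $r$, with $c_2$ independent of $w$, $c$ and $\e$. We claim that
\begin{equation}\label{barrier}
W\ge c_2(\psi-\e^\nu)\qquad\text{for small }r.
\end{equation}
Otherwise $W-c_2\psi$ has a global minimum at a point $x$ where $0\le W<c_2(\psi-\e^\nu)$. Such a point satisfies $|x|<1$ and $\e<|x\cdot e|<\ell$. Then \eqref{touch} gives $c_2\le o(1)$, a contradiction.

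Averaging \eqref{barrier} over $B_\rho$ with $\rho\le1/2$, we get $h(\rho r)\ge c_2(c_3\rho^\nu-\e_0^\nu)h(r)$. This gives \eqref{onestep} with $\gamma_0=(1+\nu)/2$, if we choose $\rho$ and then $\e_0$ small. The last assertion of the lemma is \eqref{barrier} with $\e=0$.
\end{proof}

We end with a Liouville lemma. We write $\Delta_\xi U=U(\cdot+\xi)-U$.

\begin{lema}\label{lem-liou}
Let $T$ be a linear subspace and $\|U\|<\infty$. Assume that, for all $\xi\in T$ and $R\ge1$,
\begin{equation}\label{incr}
|\Delta_\xi U(x)-\Delta_\xi U(y)|\le C\,\|(\Delta_\xi U)(R\cdot)\|\,(|x-y|/R)^\eta\qquad\text{for }x,y\in B_R.
\end{equation}
Then $\Delta_\xi U=0$ for all $\xi\in T$.
\end{lema}

\begin{proof}
Consider the property
\[
(E_\nu)\qquad|\Delta_\xi U(x)|\le C_\nu|\xi|^\nu R^{\mu-\nu}\quad\text{for }\xi\in T,\ R\ge\max(1,|x|,|\xi|).
\]
It holds for $\nu=0$. Assume $(E_\nu)$, and let $\nu\le\nu'\le\nu+\eta$ with $\nu'<1$. For $R\ge\max(1,|x|,|\xi|)$ we have $\|(\Delta_\xi U)(3R\cdot)\|\le C|\xi|^\nu R^{\mu-\nu}$. Hence \eqref{incr} gives
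\[
|\Delta_{2\xi}U(x)-2\Delta_\xi U(x)|=|\Delta_\xi U(x+\xi)-\Delta_\xi U(x)|\le C|\xi|^{\nu'}R^{\mu-\nu'}.
\]
Choose $j$ with $R/2<2^j|\xi|\le R$ and write
\[
\Delta_\xi U=2^{-j}\Delta_{2^j\xi}U-\sum_{l=0}^{j-1}2^{-l-1}\big(\Delta_{2^{l+1}\xi}U-2\Delta_{2^l\xi}U\big).
\]
At $x$, the first term is $O(|\xi|R^{\mu-1})$, and the sum is $O(|\xi|^{\nu'}R^{\mu-\nu'})$ because $\nu'<1$. This proves $(E_{\nu'})$. After finitely many steps we reach an exponent larger than $\mu$, and we let $R\to\infty$.
\end{proof}

\section{Uniqueness for the problem on a partition.}\label{sec-uniq}

We can now state the main theorem.

\begin{teo}\label{teo-comp}
Assume {\rm(A1)--(A3)}, and let $\OO\subset\R^d$ be open, possibly equal to $\R^d$. Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq} in $\OO$, with $u\le v$ on $\R^d\setminus\OO$. Then $u\le v$ in $\R^d$.
\end{teo}

It is a consequence of the following removability result.

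\begin{teo}\label{teo-reg}
Assume {\rm(A1)--(A2)}. Then every point of $\R^d$ is regular.
\end{teo}

The next proposition is the core of the proof. We say that a problem is \emph{invariant} under a subspace $T$ if its cells and coefficients are unchanged by the translations in $T$.

\begin{prop}\label{prop-key}
Let $Z\subset\Sigma$ be a nonempty closed set outside which every point is regular. Let $x_0$ be given by Lemma~\ref{lem-baire}, and set $T=T_{x_0}$. Let $x_n\in Z$ tend to $x_0$, and let $(u_n,v_n)$ be a pair with constant $c_n$ near $x_n$, such that
\[
u_n\le v_n\ \text{ in }\R^d,\qquad u_n(x_n)=v_n(x_n)=0.
\]
Assume one of the following conditions:
\begin{itemize}
\item[(a)] for each $n$, $\max(u_n,-v_n)\le c_n|x-x_n|^2$ on $Z$ near $x_n$;
\item[(b)] Theorem~\ref{teo-reg} holds for all problems invariant under $T$.
\end{itemize}
Then $\JJ(v_n-u_n,x_n)<\infty$ for all large $n$.
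\end{prop}

\begin{proof}
Let $w_n=v_n-u_n$, $s=\sigma(x_0)$ and $\MM^\pm=\MM_s^\pm$. Passing to a subsequence, we suppose that $\JJ(w_n,x_n)=\infty$ for all $n$. We only consider large $n$, so that $\sigma(x_n)=s$.

\medskip
\noindent{\it Step 1. Normalization.}
Let $h_n(r)$ be the mean of $w_n$ over $B_r(x_n)$. Take $B^*$ from Lemma~\ref{lem-baire}(iv), and a unit vector $e\perp T$. By Lemma~\ref{lem-baire}(ii), the set $Z$ is contained, near $x_n$, in $\{|(x-x_n)\cdot e|\le\e_0|x-x_n|\}$. By \eqref{lin}, Lemma~\ref{lem-growth} applies to $w_n(x_n+\cdot)$.

We can therefore choose $r_n\le1/n$ such that
\begin{equation}\label{rn}
c_nr^s\le h_n(r)/n,\qquad 0<h_n(t)\le C_0(t/r)^{\gamma_0}h_n(r)\qquad\text{for }0<r\le t\le r_n.
\end{equation}
We also require that the inequalities of the pair, the bound $\sigma\ge s$, and (a) if it is assumed, hold in $B_{r_n}(x_n)$. We redefine $h_n(t)=h_n(r_n)$ for $t>r_n$. The second part of \eqref{rn} then holds for all $0<r\le t$. Fix exponents
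\[
\gamma_0<\gamma<\mu<\min(1,s),
\]
and let $\|\cdot\|$ be the corresponding norm of Section~\ref{sec-est}. Define
\[
m_n(t)=\sup_{B_t(x_n)}\max(u_n,-v_n)\ge0,\qquad Q_n(r)=1+\sup_{t\ge r}\Big(\frac rt\Big)^{1/n}\frac{m_n(t)}{h_n(t)}.
\]
The quantity $Q_n(r)$ is finite, and
\begin{equation}\label{Q}
Q_n(t)\le(t/r)^{1/n}Q_n(r)\qquad\text{for }t\ge r.
\end{equation}
We introduce the following objects, which depend on $(n,r)$:
\[
\bar u=\frac{u_n(x_n+r\cdot)}{Q_n(r)h_n(r)},\quad\bar v=\frac{v_n(x_n+r\cdot)}{Q_n(r)h_n(r)},\quad\bar w=\frac{w_n(x_n+r\cdot)}{h_n(r)},\quad Y=\frac{Z-x_n}r.
\]
In the rest of the proof, the symbol $o(1)$ and the word ``eventually'' refer to the joint limit
\begin{equation}\label{lim}
n\to\infty,\qquad r/r_n\to0.
\end{equation}
This limit is unaffected if $r$ is multiplied by a fixed constant. By \eqref{rn}, eventually
\begin{equation}\label{P1}
\bar u\le\bar v,\qquad\bar u(0)=\bar v(0)=0,\qquad\max(\bar u,-\bar v)\le C(1+|y|)^\gamma .
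\end{equation}
The function $\bar w\ge0$ has mean $1$ over $B_1$, and is eventually bounded in $L^1(B_R)$ for each $R$. By scaling,
\begin{equation}\label{P2}
\MM^+\bar u\ge-1/n,\qquad\MM^-\bar v\le1/n\qquad\text{in }B_{r_n/r}.
\end{equation}
For $a,a'\ge0$, each of the functions $a\bar w-a'\bar u$ and $a\bar w+a'\bar v$ is the rescaling of a nonnegative multiple of $v_n$ minus a nonnegative multiple of $u_n$. Both multipliers are at most $(a+a')/h_n(r)$. Hence \eqref{lin} and \eqref{rn} give
\begin{equation}\label{P3}
\MM^-(a\bar w-a'\bar u),\ \ \MM^-(a\bar w+a'\bar v)\ \le\ \frac{2(a+a')}n\qquad\text{in }B_{r_n/r}\setminus Y.
\end{equation}

\medskip
\noindent{\it Step 2. Flatness along $Z$.} We prove that
\begin{equation}\label{flat}
\sup_{Y\cap B_2}\max(\bar u,-\bar v)=o(1).
\end{equation}
In case (a), the left-hand side is eventually at most $4c_nr^2/h_n(r)\le4/n$. In case (b), we fix a sequence of parameters $(n,r)$ satisfying \eqref{lim}, and prove \eqref{flat} along a subsequence.

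We first construct a limit problem. With the weak-$*$ topology on $k$, the class $\LL_\tau$ is compact and metrizable, and $(L,y)\mapsto L\varphi(y)$ is continuous for every test function $\varphi$. For each $i$ with $\Omega_i^{x_0}\ne\emptyset$, we freeze the coefficients of $I_i$ at $x_0$ and rescale by $r$. The resulting operator has the form $\inf_{\mathcal A\in\mathfrak A}\sup_{L\in\mathcal A}L$, where $\mathfrak A$ is a closed family of closed subsets of $\LL_{\sigma_i}$. The space of such families is compact for the iterated Hausdorff metric, so they converge along a subsequence. By (A2), the rescaled operators with unfrozen coefficients converge on test functions to the same limit.

Together with the tangent partition at $x_0$, the limit operators define a problem which is invariant under $T$. It has no drift in the cells of order larger than $1$. Hence all its dilations are again problems invariant under $T$, and Theorem~\ref{teo-reg} applies to them by (b).

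We extract a further subsequence along which the epigraphs of $\bar v$ converge in the sense of Kuratowski. Let $U$ be the upper half-relaxed limit of $\bar u$, and $V$ the lower half-relaxed limit of $\bar v$. Each value $V(y)$ is then the limit, along the whole subsequence, of values of $\bar v$ at points tending to $y$. Lemma~\ref{lem-est}(iv), applied around an arbitrary center, gives $U\le V$. Since $V(0)\le0\le U(0)$, both functions vanish at $0$.

Write $g^A=\max(-A,\min(g,A))$. The function $\max(\bar u,-A)$ satisfies the same inequalities as $\bar u$. It differs from $\bar u^A$ by $(\bar u-A)^+$, which is bounded by $C(1+|y|)^\gamma$ and vanishes on a ball whose radius tends to $\infty$ with $A$. The same holds for $-\bar v$. We now use stability, with Lemma~\ref{lem-baire}(i) in the cells and Lemma~\ref{lem-baire}(iii) on $\Sigma^{x_0}$. Since $\gamma<s$, we find that $(U^A,V^A)$ is a pair for the limit problem in any given ball, with a constant which tends to $0$ as $A\to\infty$.

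By Theorem~\ref{teo-reg} for the limit problem and Lemma~\ref{lem-bound}, $\JJ(V^A-U^A,0)\to0$. The function $V^A-U^A$ is nonnegative, lower semicontinuous and nondecreasing in $A$. It therefore vanishes identically. Thus $U=V$, and this function is finite and continuous, with $\|U\|<\infty$.

Let $\xi\in T$ and $R\ge1$. For the limit problem dilated by $R$, the functions $U^A(R\cdot)$ and $U^A(R\cdot+\xi)$ form a pair in $B_3$, in either order. By \eqref{lin}, their difference satisfies both extremal inequalities, with a right-hand side tending to $0$ as $A\to\infty$. We apply Lemma~\ref{lem-est}(iv) to this difference and let $A\to\infty$. This gives \eqref{incr}. By Lemma~\ref{lem-liou}, $U=V=0$ on $T$. Since the limit points of $Y$ lie in $T$, \eqref{flat} follows.

\medskip
The remaining steps only use the properties listed in Step 1, \eqref{flat}, and the fact that the limit points of $Y$ lie in $T$. All of these are unchanged when $(\bar u,\bar v)$ is replaced by $(-\bar v,-\bar u)$.

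\medskip
\noindent{\it Step 3. Admissible constants.}
We call $a>0$ \emph{admissible} if
\[
\max(\bar u,-\bar v)\le a\bar w+o(1)\qquad\text{uniformly in }B_1.
\]
Large constants are admissible. Indeed, $g=a\bar w-\bar u$ satisfies $g^-\le\bar u^+$. So $\|g^-\|\le C$ independently of $a$, while $\int_{B_1}g^+\ge a|B_1|-C$. For large $a$, Lemma~\ref{lem-est}(iii), \eqref{P3} and \eqref{flat} give $\sup_{B_1}g^-=o(1)$. The function $a\bar w+\bar v$ is handled by symmetry.

Let $a^*$ be the infimum of the admissible constants. We will use the following elementary fact, valid for $p,\delta,\e,C\ge0$:
\begin{equation}\label{elem}
q\le(1+\delta)p+\e\ \text{ and }\ q\le C\qquad\Longrightarrow\qquad q\le p+\e+C\delta.
\end{equation}
It shows that $a^*$ is admissible if it is positive.

Let $a$ be admissible and $R\ge1$. We use the definition at the scale $Rr$. By \eqref{rn} and \eqref{Q},
\[
\max(\bar u,-\bar v)\le aR^{1/n}\bar w+o(1)\qquad\text{in }B_R.
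\]
The factor $R^{1/n}$ can be removed by \eqref{elem}. Since $R$ is arbitrary and $\gamma<\mu$, \eqref{P1} gives
\begin{equation}\label{global}
\|(a\bar w-\bar u)^-\|+\|(a\bar w+\bar v)^-\|=o(1)\qquad\text{for every admissible }a.
\end{equation}

\medskip
\noindent{\it Step 4. We have $a^*=0$.}
Suppose $a^*>0$, and set $g=a^*\bar w-\bar u$. We claim that there is $m>0$ such that, eventually,
\begin{equation}\label{mass}
\int_{B_1}g^+\ge2m.
\end{equation}
If not, $\int_{B_1}g^+\to0$ along a sequence satisfying \eqref{lim}. Let $K\subset B_1\setminus T$ be a closed ball. Then $\inf_Kg^+\to0$, and a fixed neighborhood of $K$ is eventually disjoint from $Y$. By Lemma~\ref{lem-est}(i), \eqref{P3} and \eqref{global}, we get $g\to0$ in $L^1_{\rm loc}$. Now
\begin{equation}\label{vg}
\bar v\ge\bar u=a^*\bar w-g.
\end{equation}
Hence $\bar v^-\to0$ in $L^1_{\rm loc}$, and $\|\bar v^-\|\to0$ by \eqref{P2} and Lemma~\ref{lem-est}(ii). Since $\bar v(0)=0$, Lemma~\ref{lem-est}(i) with $K=\{0\}$ gives $\bar v\to0$ in $L^1(B_1)$. By \eqref{vg}, $\bar w\to0$ in $L^1(B_1)$. This is impossible because $\bar w$ has mean $1$, and \eqref{mass} is proved.

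For $\delta>0$, let $g_\delta=a^*\bar w-(1+\delta)\bar u\ge g-\delta\bar u^+$. By \eqref{P1}, \eqref{global} and \eqref{mass},
\[
\|g_\delta^-\|\le C\delta+o(1),\qquad\int_{B_1}g_\delta^+\ge2m-C\delta.
\]
For a small fixed $\delta$, Lemma~\ref{lem-est}(iii) eventually applies, by \eqref{P3}. With \eqref{flat}, it gives $\sup_{B_1}g_\delta^-=o(1)$. By symmetry, the same holds for $a^*\bar w+(1+\delta)\bar v$ if $\delta$ is small. Thus $a^*/(1+\delta)$ is admissible, a contradiction.

\medskip
\noindent{\it Step 5. Conclusion.}
Every $a>0$ is now admissible. Since $\bar w$ is bounded in $L^1_{\rm loc}$, \eqref{global} shows that $\bar u^+$ and $\bar v^-$ tend to $0$ in $L^1_{\rm loc}$. By Lemma~\ref{lem-est}(ii), and then Lemma~\ref{lem-est}(i) with $K=\{0\}$,
\[
\|\bar u^+\|+\|\bar v^-\|=o(1),\qquad\int_{B_1}(|\bar u|+|\bar v|)=o(1).
\]
The first estimate gives $m_n(r)/h_n(r)=o(1)\,Q_n(r)$. The second gives $1/Q_n(r)=o(1)$, because $1/Q_n(r)$ is the mean of $\bar v-\bar u$ over $B_1$. We can therefore fix $n$ and $r'>0$ such that
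\[
m_n(t)/h_n(t)\le Q_n(t)/2\quad\text{and}\quad Q_n(t)\ge3\qquad\text{for all }t\le r'.
\]
Let $r\le r'$. We split the supremum defining $Q_n(r)$ at $t=r'$ and use \eqref{Q}:
\[
Q_n(r)\le1+\max\big\{Q_n(r)/2,\ (r/r')^{1/n}Q_n(r')\big\}.
\]
For small $r$ this gives $Q_n(r)\le2$, the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-reg}]
We prove the theorem for all problems invariant under a subspace $E$ of dimension $q$, by downward induction on $q$. The case $q=0$ is the full statement. If $q=d$, then $\Sigma$ is empty and there is nothing to prove.

Let $q<d$, and assume the result for all larger dimensions. Let $Z$ be the closure of the set of points which are not regular. It is contained in $\Sigma$ and invariant under $E$. Suppose $Z\ne\emptyset$. Take $x_0$ from Lemma~\ref{lem-baire} and set $T=T_{x_0}$, so that $E\subset T$.

\smallskip
\noindent{\it Case 1. $T\neq E$.} Choose points $x_n\to x_0$ which are not regular. Choose pairs $(u_n,v_n)$ with $\JJ(v_n-u_n,x_n)=\infty$, normalized by subtracting constants. Condition (b) of Proposition~\ref{prop-key} holds by the induction hypothesis, and we reach a contradiction.

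\smallskip
\noindent{\it Case 2. $T=E$.} We take $x_0=0$. Near $0$, the set $Z$ coincides with $E$. Otherwise, by invariance, it would contain nonzero points $y_n\perp E$ tending to $0$, and the vectors $y_n/|y_n|$ would contradict Lemma~\ref{lem-baire}(ii). By invariance again, $0$ itself is not regular.

Let $(u,v)$ be a pair near $0$ such that $w=v-u\ge0$, $w(0)=0$ and $\JJ(w,0)=\infty$. Outside $\overline B_1$, we replace $u$ by $\inf u-1$ and $v$ by $\sup v+1$. We also add to $v$ a test function which vanishes at $0$ and is positive elsewhere. The above properties are preserved, the minimum of $w$ becomes strict, and $(u,v)$ is a pair near $0$ with some constant $c$. Set
\[
u^\e(x)=\max_{\xi\in E}\Big\{u(x+\xi)-\frac{|\xi|^2}\e\Big\},\qquad v_\e(x)=\min_{\xi\in E}\Big\{v(x+\xi)+\frac{|\xi|^2}\e\Big\}.
\]
By invariance, for small $\e$, $(u^\e,v_\e)$ is a pair with the same constant $c$ in a fixed neighborhood of $0$. The lower semicontinuous functions $w_\e=v_\e-u^\e$ increase to $w$ as $\e\downarrow0$, and $w_\e\ge2$ outside $B_2$. Hence $w_\e$ has a nonpositive minimum at some $x_\e$, and $x_\e\to0$.

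We claim that $\JJ(w_\e,x_\e)<\infty$. This is clear if $x_\e\notin Z$. Otherwise $x_\e\in E$. Along $E$, the function $u^\e$ is semiconvex, $v_\e$ is semiconcave, and their difference $w_\e$ is minimal at $x_\e$. So there is $p\in E$ such that, for $\xi\in E$,
\[
u^\e(x_\e+\xi)-u^\e(x_\e)=p\cdot\xi+O(|\xi|^2),\qquad v_\e(x_\e+\xi)-v_\e(x_\e)=p\cdot\xi+O(|\xi|^2).
\]
We translate $x_\e$ to $0$ and subtract from each function its value there. We then subtract from both a test function equal to $p\cdot x$ near $0$. The resulting pair, viewed as a constant sequence, satisfies condition (a) of Proposition~\ref{prop-key}. This proves the claim.

Lemma~\ref{lem-bound} now gives the uniform bound $\JJ(w_\e,x_\e)\le2c\Lambda$. We have $\sigma(x_\e)\ge\sigma(0)$ for small $\e$, and $\liminf_{\e\to0}w_\e(x_\e+z)\ge w(z)$. By Fatou's lemma,
\[
\int_{B_1}w(z)|z|^{-d-\sigma(0)}dz\le2c\Lambda.
\]
This contradicts $\JJ(w,0)=\infty$. Hence $Z$ is empty.
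\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-comp}]
Let $w=v-u$, and suppose $w(x_1)<0$ for some $x_1$. Let $\phi\ge0$ be a test function which vanishes on $B_1$ and exceeds $\sup|w|$ outside $B_2$. Set $\phi_R=\phi(\cdot/R)$. As $R\to\infty$, $L\phi_R\to0$ uniformly in $x$ and in $L\in\LL_\tau$, $\tau\in S$.

For $R>|x_1|$, the function $w+\phi_R$ attains a negative minimum at some $x\in\OO$. Since $(u,v+\phi_R)$ is a pair near $x$, Theorem~\ref{teo-reg} gives $\JJ(w+\phi_R,x)<\infty$. By Lemma~\ref{lem-push}, $\zeta_j-\phi_R$ touches $w$ from below at points $y_j\in\Omega_i\cap\OO$, with $w(y_j)\to w(x)\le w(x_1)$. By Lemma~\ref{lem-int},
\[
M^-_{\sigma_i}(\zeta_j-\phi_R)(y_j)\le\lambda w(y_j).
\]
Letting $j\to\infty$ and then $R\to\infty$, we obtain $0\le\lambda w(x_1)$, a contradiction.
\end{proof}

\section{Existence and the Cauchy problem.}\label{sec-exist}

\begin{teo}\label{teo-exist}
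Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a unique bounded solution in $\R^d$. It is H\"older continuous, and it is an Ishii solution.
\item[(ii)] Let $u\in USC([0,\infty)\times\R^d)$ and $v\in LSC([0,\infty)\times\R^d)$ be a sub and a supersolution of \eqref{eqt}. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.
\item[(iii)] For every bounded, uniformly continuous $u_0$, Equation \eqref{eqt} has a unique continuous solution with $u(0,\cdot)=u_0$. It is an Ishii solution.
\end{itemize}
\end{teo}

\begin{proof}
We begin with (ii). Suppose $(v-u)(t_1,x_1)<0$. Fix $t_*>t_1$, and $\delta>0$ so small that $(v-u)(t_1,x_1)+\delta/(t_*-t_1)<0$. Take $\phi_R$ as in the previous proof, larger outside $B_{2R}$ than $\sup|u|+\sup|v|$, the suprema being over $[0,t_*]\times\R^d$. We choose $R>|x_1|$ so that $|L\phi_R|\le\delta/(2t_*^2)$ for all $L\in\LL_\tau$, $\tau\in S$.

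Let $u^\e$ and $v_\e$ be the sup and inf-convolutions in the variable $t\in[0,t_*]$, and set
\[
W_\e=v_\e-u^\e+\frac{\delta}{t_*-t}+\phi_R.
\]
This function has a negative minimum on $[0,t_*)\times\R^d$. As $\e\to0$, its minimum points accumulate only at minimum points of the same expression without convolutions, where $0<t<t_*$. We fix $\e$ so small that they all lie in an open time interval on which $u^\e$ and $v_\e$ are a sub and a supersolution. Let $(t_0,x_0)$ be one of these points.

The functions $u^\e$ and $v_\e$ are Lipschitz in $t$, uniformly in $x$. It follows that $(u^\e(t_0,\cdot),v_\e(t_0,\cdot))$ is a pair. To see this, add $\pm j(t-t_0)^2$ to a test function with a strict contact, observe that its time derivative at the new contact point is bounded by the Lipschitz constant, and let $j\to\infty$.

By Theorem~\ref{teo-reg}, $\JJ(W_\e(t_0,\cdot),x_0)<\infty$. Let $\zeta_j\in C_c^\infty(\Omega_i)$ be given by Lemma~\ref{lem-push}. The minimum of $W_\e-\zeta_j(x)$ is strictly smaller than that of $W_\e$. It is therefore attained at a point $(t_j,y_j)$ with $y_j\in\Omega_i$. For large $j$, the time $t_j$ lies in the above interval. Lemma~\ref{lem-int} gives
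\[
M^-_{\sigma_i}(\zeta_j-\phi_R)(y_j)\le-\frac{\delta}{(t_*-t_j)^2}\le-\frac\delta{t_*^2},
\]
which is false for large $j$. This proves (ii).

The operators $\max_{i:\,x\in\overline\Omega_i}F_i$ and $\min_{i:\,x\in\overline\Omega_i}F_i$ are monotone, and respectively upper and lower semicontinuous in $x$. Perron's method therefore applies to Ishii solutions. For \eqref{eq}, the barriers are the constants $\pm\lambda^{-1}\sup|f_i^{\alpha\beta}|$. For \eqref{eqt}, they are $\varphi\pm(\|u_0-\varphi\|_\infty+C_\varphi t)$, where $\varphi$ is a test function close to $u_0$. Comparison gives continuity and uniqueness. H\"older continuity in (i) follows from Lemma~\ref{lem-est}(iv) with $s=\min S$.
\end{proof}

Since comparison holds for semicontinuous functions, the method of half-relaxed limits is available. For instance, any uniformly bounded family of Ishii solutions of $\lambda u-\e\Delta u=F_i(x,u)$ converges locally uniformly to the solution of \eqref{eq} as $\e\to0$.

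\section{On Kirchhoff conditions.}\label{sec-K}

In this section $\Sigma=\{x_d=0\}$, and the cells are the two half-spaces. The Kirchhoff condition of \cite{ls17,blt24} prescribes that minus the sum of the two inward normal derivatives equals a given number $B$. For the function $\varphi-a|x_d|$, with $\varphi$ smooth, this quantity equals $2a$. If $a>0$ and the orders are at least $1$, the nonlocal terms of this function equal $-\infty$ on $\Sigma$, so it cannot satisfy the subsolution inequality of either cell. The relaxed Kirchhoff condition for a subsolution $u$ thus contains the requirement
\begin{equation}\label{kir}
\begin{array}{c}
2a\le B\ \text{ whenever $a>0$, $\varphi$ is smooth, and}\\
u-\varphi+a|x_d|\ \text{ has a local maximum at a point of }\Sigma.
\end{array}
\end{equation}

\begin{prop}\label{prop-K}
Assume {\rm(A2)--(A3)} and $\sigma_1,\sigma_2\ge1$. Let $u\in USC(\R^d)$ be a bounded subsolution of \eqref{eq} in both open half-spaces, which satisfies \eqref{kir} for some $B\in\R$. Then $u$ is an Ishii subsolution in $\R^d$. The symmetric statement holds for supersolutions.
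\end{prop}

Consequently, a bounded solution of the Kirchhoff problem coincides with the solution of Theorem~\ref{teo-exist}, whatever the value of $B$.

\begin{proof}
Let $\varphi$ touch $u$ from above at $x\in\Sigma$, with $\varphi(x)=u(x)$. The function $g=\varphi-u\ge0$ satisfies $M^-_{\sigma_i}g\le C$ in $\Omega_i$. Suppose $\JJ(g,x)=\infty$. Then Lemma~\ref{lem-growth} gives $g(y)\ge c'|y_d|^\nu$ near $x$, with $\nu<1$. Hence $u-\varphi+a|y_d|$ has a local maximum at $x$ for every $a>0$, which contradicts \eqref{kir}.

Thus $\JJ(g,x)<\infty$. By Lemma~\ref{lem-push}, $\varphi-\zeta_j$ touches $u$ from above at points $x_j\in\Omega_i$, with $x_j\to x$ and $u(x_j)\to u(x)$. In the limit, $\lambda u(x)\le F_i(x,\varphi)$.
\end{proof}

In the range of orders of \cite{blt24} the situation is different. This agrees with the nonuniqueness found in \cite{ttw74} for stable processes of index less than $1$ with an irregular drift.

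\begin{prop}\label{prop-ex}
Let $0<\sigma<1$. There is a bounded continuous function $f$ such that comparison fails for Ishii sub and supersolutions of
\[
\lambda u+(-\Delta)^{\sigma/2}u+|u'-\sgn x|=f\quad\text{in }\R.
\]
Hence the absence of a drift for orders less than $1$ cannot be removed from Theorem~\ref{teo-comp}.
\end{prop}

\begin{proof}
Let $u$ be equal to $|x|$ on $[-1,1]$, smooth away from $0$, and constant for large $|x|$. Define $f$ for $x\ne0$ by the equation. Since $\sigma<1$, it extends to a bounded continuous function. No test function touches $u$ from above at $0$, so $u$ is an Ishii subsolution.

Let $\vartheta=(\delta-|x|)^+$ and $v=u-\vartheta$. For small $\delta\in(0,1)$,
\[
|\lambda\vartheta+(-\Delta)^{\sigma/2}\vartheta|\le\lambda\delta+C\delta^{1-\sigma}\le1.
\]
For $0<|x|<\delta$, the Hamiltonian equals $1$ for $v$ and $0$ for $u$, so the supersolution inequality holds for $v$. It holds at $0$ because $\max(|p-1|,|p+1|)\ge1$ for all $p$. It holds for $|x|>\delta$ because $(-\Delta)^{\sigma/2}\vartheta\le0$ there. At $x=\pm\delta$, no test function touches $v$ from below. Thus $v$ is an Ishii supersolution, and $v(0)<u(0)$.
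\end{proof}

\section{The martingale problem.}\label{sec-mp}

We now consider the linear case. Let $x\mapsto L(x)$ be a Borel family of operators which satisfies (A2) in the cells. On $\Sigma$ we only require that $L(x)\in\LL_\tau$ for some $\tau\in S$ with $\tau\ge\sigma(x)$. We write $L\varphi$ for the function $x\mapsto L(x)\varphi(x)$.

\begin{teo}\label{teo-mp}
Assume {\rm(A1)}. For each $x\in\R^d$, there is a unique law on c\`adl\`ag paths under which $X_0=x$ and $\varphi(X_t)-\int_0^tL\varphi(X_r)\,dr$ is a martingale for every test function $\varphi$. Under this law, $X$ spends zero time in $\Sigma$.
\end{teo}

\begin{proof}
We pass from comparison to uniqueness in law in the manner of Costantini and Kurtz \cite{ck15}. Let $\bar L\varphi$ be equal to $L\varphi$ outside $\Sigma$ and to $\MM^+_{\sigma(\cdot)}\varphi$ on $\Sigma$. This function is bounded and upper semicontinuous, and $L\varphi\le\bar L\varphi$. Let $\mathcal P_x$ be the set of laws with $X_0=x$ under which $\varphi(X_t)-\int_0^t\bar L\varphi(X_r)\,dr$ is a supermartingale for every $\varphi$. It contains every solution of the martingale problem.

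We need three properties, whose proofs are the usual ones for martingale problems \cite[Chapters 3 and 4]{ek86}.
\begin{itemize}
\item The set $\{(x,\mathbb P):\ |x|\le R,\ \mathbb P\in\mathcal P_x\}$ is compact. Tightness follows from the uniform bounds on the coefficients, and closedness from the upper semicontinuity of $\bar L\varphi$.
\item If $\mathbb P\in\mathcal P_x$, the conditional law of $X_{t+\cdot}$ given the path up to time $t$ belongs to $\mathcal P_{X_t}$ almost surely.
\item $\mathcal P_x$ is not empty. Indeed, remove the jumps smaller than $1/j$, and replace the resulting drift by small jumps at a high rate. This gives bounded jump generators $L_j$ with $L_j\varphi\to L\varphi$ uniformly. The corresponding laws are tight, and their limit points lie in $\mathcal P_x$.
\end{itemize}
For $\lambda>0$ and $f$ bounded and continuous, let $u(x)$ and $v(x)$ be the maximum and the minimum of $\mathbb E\int_0^\infty e^{-\lambda t}f(X_t)\,dt$ over $\mathcal P_x$. By compactness, $u$ is upper and $v$ is lower semicontinuous. Let $\varphi\ge u$ with equality at $x$. We take a maximizing law and condition at time $t$, to obtain
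\[
0\le\mathbb E\int_0^te^{-\lambda r}(f+\bar L\varphi-\lambda\varphi)(X_r)\,dr.
\]
Dividing by $t$ and letting $t\to0$ gives $\lambda u(x)\le\bar L\varphi(x)+f(x)$. So $u$ is a subsolution of $\lambda u=Lu+f$ in the sense of Definition~\ref{def-sol}. Likewise $v$ is a supersolution, and Theorem~\ref{teo-comp} gives $u=v$.

All the laws in $\mathcal P_x$ therefore have the same one-dimensional marginals. By conditioning, they have the same finite-dimensional marginals, so $\mathcal P_x$ has a single element.

Finally, take $f_j=(1-j\dist(\cdot,\Sigma))^+$. The corresponding functions $u_j$ decrease to $x\mapsto\mathbb E_x\int_0^\infty e^{-\lambda t}\mathbf 1_\Sigma(X_t)\,dt$. By stability, this limit is a subsolution with $f=0$, since Definition~\ref{def-sol} allows an arbitrary constant on $\Sigma$. It vanishes by Theorem~\ref{teo-comp}. Thus $\bar L\varphi(X_t)=L\varphi(X_t)$ for almost every $t$, almost surely. Applying the supermartingale property to $\pm\varphi$, we see that the element of $\mathcal P_x$ solves the martingale problem.
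\end{proof}

As an example, let $Z$ be an isotropic $\sigma$-stable process and consider
\[
dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,
\]
with $b=0$ if $\sigma<1$. Assume that $A$, $A^{-1}$ and $b$ are bounded and Borel. Assume also that they are $\theta$-H\"older on each cell, with $\theta>(\sigma-1)^+$. The generator has the even kernel
\[
k(x,z)=c_{d,\sigma}|\det A(x)|^{-1}\big(|z|/|A(x)^{-1}z|\big)^{d+\sigma}.
\]
Weak solutions correspond to solutions of the martingale problem \cite{kurtz11}. Hence this equation has a weak solution, unique in law, for every tame set $\Sigma$.

\appendix

\section{Proof of Lemma~\ref{lem-int}.}\label{app}

We use the method of Ishii and Lions \cite{il90}, in its nonlocal form \cite{bci11}. Let $\tau=\sigma_i$. By (A2) we can choose $\nu$ with $(\tau-\theta)^+<\nu<\min(1,\tau)$. Set
\[
\Psi_j(x)=j\big[(\e_j^2+|x|^2)^{\nu/2}-\e_j^\nu\big],\qquad\text{where }\e_j>0\text{ and }j\e_j^{\theta+\nu-\tau}\to0.
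\]
Let $\varphi$ touch $w$ from below at $x_0\in\OO$. We subtract $\delta(1+|x-x_0|^2)^{\nu/2}$ from $\varphi$, and let $\delta\to0$ at the end. Write $\tilde u=u+\varphi$. The function $\tilde u(x)-v(y)-\Psi_j(x-y)$ attains its maximum at some $(x_j,y_j)$. As usual, $x_j,y_j\to x_0$ and $v(y_j)-u(x_j)\to w(x_0)$. We claim that, uniformly in $\alpha$ and $\beta$,
\begin{equation}\label{claim}
L_i^{\alpha\beta}(x_j)\tilde u(x_j)\le L_i^{\alpha\beta}(y_j)v(y_j)+o(1).
\end{equation}
Both sides are evaluated pointwise with the gradient $p=D\Psi_j(x_j-y_j)$. They are finite by the viscosity inequalities.

Let $\rho=|x_j-y_j|$ and $\ell=\rho+\e_j$. If $\tau=1$, evenness allows us to replace $\chi_\tau$ by $\mathbf 1_{B_\ell}$. Denote by $d_u(z)$, $d_v(z)$ and $d_\Psi(z)$ the increments of $\tilde u$ at $x_j$, of $v$ at $y_j$ and of $\Psi_j$ at $x_j-y_j$, each compensated by $\chi_\tau(z)\,z\cdot p$. By maximality,
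\[
d_u(z)\le d_v(z),\qquad d_u(z)\le d_\Psi(z),\qquad-d_v(z)\le d_\Psi(-z).
\]
Let $k_1,k_2$ be the kernels at $x_j,y_j$, and let $k_0=\min(k_1,k_2)$. For any measurable set $G$,
\begin{align*}
k_1d_u-k_2d_v&=k_0(d_u-d_v)+(k_1-k_0)d_u-(k_2-k_0)d_v\\
&\le\Lambda^{-1}\mathbf 1_G\big(d_\Psi(z)+d_\Psi(-z)\big)+\Lambda\rho^\theta\big(|d_\Psi(z)|+|d_\Psi(-z)|\big).
\end{align*}
We use Taylor's formula for $|z|\le\ell/2$, and the $\nu$-H\"older continuity of $\Psi_j$ for $|z|>\ell/2$. Since $|p|\le Cj\ell^{\nu-1}$, this gives
\[
\int|d_\Psi(z)|\,|z|^{-d-\tau}dz\le Cj\ell^{\nu-\tau}.
\]
The drifts are present only if $\tau\ge1$. They contribute at most $Cj\rho^\theta\ell^{\nu-1}\le Cj\rho^\theta\ell^{\nu-\tau}$.

The radial second derivative of $|x|^\nu$ is $\nu(\nu-1)|x|^{\nu-2}<0$. By continuity and homogeneity, there are $C_1$ and $c>0$ with the following property. If $\rho\ge C_1\e_j$, then $d_\Psi(z)+d_\Psi(-z)\le-cj\rho^{\nu-2}|z|^2$ on
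\[
G=\{z:\ |z|\le c\rho,\ |z\cdot(x_j-y_j)|\ge(1-c)\rho|z|\}.
\]
If $\rho<C_1\e_j$, we take $G=\emptyset$. The difference of the two operators in \eqref{claim} is therefore at most
\[
Cj\rho^\theta\ell^{\nu-\tau}-c'j\rho^{\nu-\tau}\mathbf 1_{\{\rho\ge C_1\e_j\}}.
\]
If $\rho\ge C_1\e_j$, this is negative for large $j$, because $\rho\to0$. Otherwise it is at most $Cj\e_j^{\theta+\nu-\tau}$. This proves \eqref{claim}.

It follows that
\[
I_i(x_j,u)+M_\tau^-\varphi(x_j)\le I_i(y_j,v)+o(1).
\]
By (A3), the same holds with $F_i$ in place of $I_i$. The viscosity inequalities give the first two assertions of the lemma. For \eqref{eqt}, we also subtract $\delta(t-t_0)^2$ from $\varphi$, and double the time variable with the penalization $j(t-t')^2$. Estimate \eqref{claim} is unchanged, and the time derivatives of the two test functions differ by $\partial_t\varphi$. This gives the third assertion.
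\qed

\end{document}
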